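\documentclass[11pt]{article}

\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\AME}{\mathrm{AME}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}

\title{A Construction of Absolutely Maximally Entangled States\\ with an Even Number of Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Absolutely maximally entangled (AME) states are hard to construct when the local dimension $d$ is twice an odd number, because product and stabilizer constructions then require an AME state of qubits. This obstacle has recently been overcome for odd numbers of parties. For an even number $n\ge 8$ of parties, the only examples we know of come from asymptotic design theory, where the published arguments need $d$ to be at least doubly exponential in $n$. In this paper we construct explicit AME states of any number $n$ of parties in dimension $d=2p^a$, for every odd prime $p$ and every $a\ge Cn\log^2 n$, where $C$ is an absolute constant. The factor $2$ may be replaced by the order of any Hadamard matrix, with $C$ depending on the matrix. The main step is to build an MDS array code of block size $O(n\log n)$ in which interpolation from any half of the coordinates computes a matching between that half and its complement.
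\end{abstract}

\section{Introduction}
A unit vector in $(\C^d)^{\otimes n}$ is called an absolutely maximally entangled state, or an $\AME(n,d)$ state, if its reduced density matrix on every set of $\lfloor n/2\rfloor$ parties is proportional to the identity. For even $n$ these states are also known as perfect tensors. They are the quantum maximum-distance-separable (MDS) codes of length $n$ and distance $n/2+1$, and they give rise to shorter quantum MDS codes and to threshold quantum secret sharing schemes (see \cite{HC,HG,Rains}). Deciding for which pairs $(n,d)$ they exist is a basic problem of the subject; we refer to \cite{Review} for a survey.

Most constructions work over a finite field, and other dimensions are reached by tensor products. This is of no use when $d$ has a small prime power factor. The extreme case is $d\equiv 2\pmod 4$. A stabilizer state splits as a tensor product over the primes dividing $d$, while an $\AME(n,2)$ state with $n\ge2$ exists only for $n=2,3,5,6$ (see \cite{Scott,HGS}). Hence for all other $n$ the qubit held by each party has to be coupled to the rest of its system in some new way.

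We give such a coupling for an even number of parties. It works in dimension $2p^a$ with $a$ nearly linear in $n$.

\subsection*{Main result and comparison with earlier constructions}
An $\AME(n,d)$ state is known to exist in the following cases, as well as in those obtained from them by tensor products and in a number of sporadic cases with $d$ a prime power.
\begin{itemize}
\item[(i)] $d$ is a prime power and $n\le d+1$ (see \cite{HC}); and $d$ is an odd prime power and $n=2d$ (see \cite{HZ}).
\item[(ii)] $n\in\{2,3,5,6\}$ and $d$ is arbitrary (see \cite{Rains,Review}); and $(n,d)=(4,6)$ (see \cite{Rather}).
\item[(iii)] $n$ is odd and $d$ belongs to certain families of composite numbers, including numbers that are twice a prime power (see \cite{P1,P2}). The case $n=7$ is classified in \cite{Seven}.
\item[(iv)] $n$ is arbitrary and $d$ is sufficiently large in terms of $n$. This follows from the existence of orthogonal arrays of index one (see \cite{Bl,Ke}).
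\end{itemize}
The method of Pandya in (iii) entangles a family of states of the small factor with the logical space of a quantum code of distance $\lfloor n/2\rfloor+1$. For even $n$, the quantum Singleton bound forces such a code to be one-dimensional, so the method does not apply. Thus, for even $n\ge 8$ and $d\equiv2\pmod 4$, only (iv) is available. We know of no published bound for the dimension in (iv) that is less than doubly exponential in $n$. Our result brings the dimension down to $2^{O(n\log^2n)}$.

Recall that a Hadamard matrix of order $m$ is an $m\times m$ matrix with entries $\pm1$ and orthogonal rows. If its entries are written as $(-1)^{b_{ij}}$, we call the rank of $(b_{ij})$ over $\F_2$ its \emph{binary rank}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $n\ge2$ be even. There is an $\AME(n,d)$ state for each of the following $d$.
\begin{itemize}
\item[{\rm (i)}] $d=mp^a$, where $p$ is any prime, $m$ is the order of a Hadamard matrix of binary rank $\rho$, and
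\[
a\ge 2h\bigl(n\lceil\log_2 n\rceil+1\bigr),\qquad h=\max\{4\rho,\ \lceil\log_p 2n\rceil\}.
\]
In particular, this holds for $d=2p^a$, with $\rho=1$.
\item[{\rm (ii)}] $d=2^bp^a\ge 2^{C_p\,n\log_2^2n}$, where $p$ is an odd prime, $a,b\ge0$ are arbitrary, and $C_p$ depends only on $p$.
\end{itemize}
For the same $d$ there is an $\AME(n-1,d)$ state.
\end{thm}
\begin{proof}
Part (i) is Theorem \ref{thm:had} and part (ii) is Corollary \ref{cor:all}. The last assertion follows from Lemma \ref{lem:basic}(iii).
\end{proof}

\begin{rem}
Existence for sufficiently large $d$ is already contained in (iv). What is new is the size of $d$, together with a closed formula for the state. The theorem does not decide small cases such as $\AME(8,6)$, and it does not cover dimensions that are twice a prime.
\end{rem}

\subsection*{Our techniques}
For a single set $S$ of $n/2$ parties, maximal entanglement is easy to obtain in any dimension: match the parties in $S$ with those outside $S$, and place a complex Hadamard matrix on each pair. The difficulty is that the matching has to depend on $S$, while the state must not. We let a linear code over $\F_q$ supply the matching. The map that interpolates a codeword from its coordinates in $S$ does depend on $S$, and we design the code so that one block of this map is a matching matrix. The code produces only $p$th roots of unity as phases, so the Hadamard matrix has to be of Butson type.

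Several ingredients have a history. Wilson \cite{Wi} and Blanchard \cite{Bl} used cosets of a linear structure, told apart by linear functionals that depend on $S$, to reduce the index of a design. There the functionals are chosen independently for the different sets $S$; here they are all computed by one small circuit. We combine codes in the triangular way that is familiar from piggybacking in distributed storage \cite{RSR}. The matrices in Section \ref{sec:butson} are built from Butson's matrix of order $2p$ \cite{Bu}.

\subsection*{Organization of the paper}
Section \ref{sec:codes} shows which matrix functions of $S$ can be computed by interpolation in an MDS array code, and applies this to a matching matrix. Section \ref{sec:butson} provides the Butson matrices. In Section \ref{sec:ame} we put the two together and derive the AME states and quantum MDS codes.

\section{Interpolation in MDS array codes}\label{sec:codes}
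Throughout this section $n=2k$, and $q\ge 2n$ is a prime power. Let $\cS$ be the family of $k$-subsets of $\{1,\dots,n\}$, and write $S^c$ for the complement of $S$.

For an integer $D\ge0$ put $V=(\F_q^D)^n$, and for $x\in V$ let $x_S$ be the restriction of $x$ to the coordinates in $S$. A subspace $C$ of $V$ is an \emph{MDS array code of block size $D$} if $c\mapsto c_S$ is a bijection from $C$ to $(\F_q^D)^S$ for every $S\in\cS$. In this case we let $P_S:V\to C$ be the linear map that sends $x$ to the unique codeword agreeing with $x$ on $S$. Note that $P_Sx$ depends only on $x_S$.

Let $M:\cS\to\F_q^{s\times t}$ be a matrix-valued function. We say that $M$ is \emph{realized with block size $D$} if there are an MDS array code $C$ of block size $D$, a constant matrix $A$, and linear maps $u:\F_q^t\to V$ and $\varphi:C\to\F_q^s$ such that
\begin{equation}\label{eq:real}
M(S)=A+\varphi P_Su\qquad\text{for all }S\in\cS.
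\end{equation}
A constant function is realized with block size $0$. Our first lemma shows that realizations can be composed.

\begin{lem}\label{lem:prod}
If $M_1$ and $M_2$ are realized with block sizes $D_1$ and $D_2$, and the product $M_2M_1$ is defined, then it is realized with block size $D_1+D_2$.
\end{lem}
\begin{proof}
Write $M_i(S)=A_i+\varphi_iP^{(i)}_Su_i$, with codes $C_i\subseteq V_i$. We identify $V_1\oplus V_2$ with $(\F_q^{D_1+D_2})^n$ and put
\[
C=\{(c_1,\ c_2-u_2\varphi_1c_1):\ c_1\in C_1,\ c_2\in C_2\}.
\]
The word with parameters $(c_1,c_2)$ agrees with $(x_1,x_2)$ on $S$ if and only if
\[
c_1=P^{(1)}_Sx_1,\qquad c_2=P_S^{(2)}(x_2+u_2\varphi_1c_1).
\]
Hence $C$ is an MDS array code. Define $uv=(u_1v,\ u_2A_1v)$. The parameters of $P_Suv$ are
\[
c_1=P_S^{(1)}u_1v,\qquad c_2=P_S^{(2)}u_2(A_1v+\varphi_1c_1)=P^{(2)}_Su_2M_1(S)v .
\]
Therefore
\[
M_2(S)M_1(S)v=A_2M_1(S)v+\varphi_2c_2=A_2A_1v+A_2\varphi_1c_1+\varphi_2c_2 .
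\]
This is (\ref{eq:real}) with $A=A_2A_1$, where $\varphi$ sends the word with parameters $(c_1,c_2)$ to $A_2\varphi_1c_1+\varphi_2c_2$.
\end{proof}

By a \emph{monomial} we mean a function on $\cS$ of the form $\chi(S)=\prod_{i\in S}\theta_i$, where $\theta_1,\dots,\theta_n\in\F_q^*$. A monomial may depend on all $n$ coordinates, but it needs only two Reed--Solomon codes.

\begin{lem}\label{lem:mon}
Every monomial is realized with block size $2$.
\end{lem}
\begin{proof}
Suppose first that the $\theta_i$ are distinct. Take the Reed--Solomon code
\[
C=\{(f(\theta_1),\dots,f(\theta_n)):\ f\in\F_q[z],\ \deg f<k\}.
\]
Put $u(1)=(\theta_1^k,\dots,\theta_n^k)$, and let $\varphi$ send the codeword of $f$ to $(-1)^{k+1}f(0)$. The codeword $P_Su(1)$ comes from the polynomial $z^k-\prod_{i\in S}(z-\theta_i)$. Thus $\varphi P_Su=\chi(S)$, and $\chi$ is realized with block size $1$.

In general we write $\theta_i=\alpha_i\beta_i$, where the $\alpha_i$ are distinct and the $\beta_i$ are distinct. To do so, choose $\alpha_1,\alpha_2,\dots$ in turn in $\F_q^*$, with $\alpha_i\notin\{\alpha_j,\ \theta_i\alpha_j/\theta_j\}$ for all $j<i$. At most $2n-2<q-1$ values are excluded at each step. The result now follows from the first case and Lemma \ref{lem:prod}.
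\end{proof}

We define the \emph{length} $\ell(M)$ of a matrix function $M$ to be the least $g$ for which
\[
M(S)=A_0\,\Delta_1(S)\,A_1\cdots\Delta_g(S)\,A_g ,
\]
where the $A_i$ are constant matrices of any compatible sizes and $\Delta_i=\diag(\chi_i,1,\dots,1)$ for monomials $\chi_i$. If there is no such expression we put $\ell(M)=\infty$. We write $\oplus$ for the block diagonal sum of matrices.

\begin{lem}\label{lem:len}
{\rm (i)} Both $\ell(M_2M_1)$ and $\ell(M_1\oplus M_2)$ are at most $\ell(M_1)+\ell(M_2)$. The functions $S\mapsto M(S)^{\mathsf T}$ and $S\mapsto M(S^c)$ have the same length as $M$.

{\rm (ii)} If $\ell(M)\le g$, then $M$ is realized with block size $2g$.
\end{lem}
\begin{proof}
(i) The claims on products and transposes are clear. For sums, write $M_1\oplus M_2=(M_1\oplus I)(I\oplus M_2)$ and absorb permutation matrices into the constant factors. For complements, note that $\prod_{i\in S^c}\theta_i$ is a constant times $\prod_{i\in S}\theta_i^{-1}$.

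(ii) By inserting the monomial $1$ we may assume that there are exactly $g$ factors $\Delta_i$. A realization of $\chi_i$ gives one of $\Delta_i$ with the same code, since the remaining diagonal entries can be put into the constant term. Now apply Lemmas \ref{lem:mon} and \ref{lem:prod}.
\end{proof}

\begin{exm}\label{exm:ind}
Fix $i$ and $\theta\in\F_q\setminus\{0,1\}$. Let $\chi$ be the monomial that equals $\theta$ if $i\in S$ and $1$ otherwise. The indicator function of the condition $i\in S$ is
\[
\frac{\chi(S)-1}{\theta-1}=\frac1{\theta-1}\begin{pmatrix}1&-1\end{pmatrix}\begin{pmatrix}\chi(S)&0\\0&1\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix},
\]
so it has length at most $1$.
\end{exm}

Next we consider the map that packs the entries indexed by $S$ into consecutive positions. Let $J\subseteq\{1,\dots,n\}$ be an interval with $b$ elements, and let $i_1<\dots<i_r$ be the elements of $S\cap J$. We denote by $E_J(S)$ the $b\times b$ matrix of the map
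\[
(v_i)_{i\in J}\longmapsto(v_{i_1},\dots,v_{i_r},0,\dots,0).
\]

\begin{lem}\label{lem:pack}
We have $\ell(E_J)\le b(1+\lceil\log_2b\rceil)$.
\end{lem}
\begin{proof}
The case $b=1$ is Example \ref{exm:ind}. For $b\ge2$, split $J$ into an initial interval $J'$ of size $b'=\lceil b/2\rceil$ and a final interval $J''$ of size $b''=\lfloor b/2\rfloor$. Identify a vector $(w_1,w_2,\dots)$ with the polynomial $w_1+w_2z+\cdots$. For $v=(v',v'')$ we then have
\[
E_J(S)v=E_{J'}(S)v'+z^{|S\cap J'|}\,E_{J''}(S)v'' ,
\]
an identity between polynomials of degree less than $b$. Evaluate it at distinct points $\gamma_1,\dots,\gamma_b\in\F_q^*$. Let $W=(\gamma_s^{t-1})_{1\le s,t\le b}$, and let $W'$ and $W''$ consist of the first $b'$ and the first $b''$ columns of $W$. We obtain
\[
E_J(S)=W^{-1}\begin{pmatrix}I&I\end{pmatrix}\bigl(I\oplus\Theta(S)\bigr)\,(W'\oplus W'')\,\bigl(E_{J'}(S)\oplus E_{J''}(S)\bigr),
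\]
where $\Theta(S)$ is the diagonal matrix with the $b$ entries $\gamma_s^{|S\cap J'|}$. These entries are monomials. Lemma \ref{lem:len}(i) gives
\[
\ell(E_J)\le b+\ell(E_{J'})+\ell(E_{J''}).
\]
Since $1+\lceil\log_2b''\rceil\le1+\lceil\log_2b'\rceil=\lceil\log_2b\rceil$, the bound follows by induction.
\end{proof}

Put $L=\{1,\dots,k\}$ and $R=\{k+1,\dots,n\}$. For $S\in\cS$, the sets $S\cap L$ and $S^c\cap R$ have the same size, namely $k-|S\cap R|$. Let $\Gamma(S)$ be the matrix with rows indexed by $L$ and columns indexed by $R$ whose $(i,j)$ entry is $1$ if, for some $t$, $i$ is the $t$th element of $S\cap L$ and $j$ is the $t$th element of $S^c\cap R$. All other entries are $0$.

\begin{thm}\label{thm:match}
The function $\Gamma$ is realized with block size $2n\lceil\log_2n\rceil$.
\end{thm}
\begin{proof}
We have $\Gamma(S)=E_L(S)^{\mathsf T}E_R(S^c)$. By Lemmas \ref{lem:len}(i) and \ref{lem:pack},
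\[
\ell(\Gamma)\le2k(1+\lceil\log_2k\rceil)=n\lceil\log_2n\rceil .
\]
The result follows from Lemma \ref{lem:len}(ii).
\end{proof}

The matrix $\Gamma(S)$ matches $S\cap L$ with $S^c\cap R$, and $\Gamma(S^c)$ matches $S^c\cap L$ with $S\cap R$. Together they define a bijection from $S$ to $S^c$, which we denote by $\mu_S$.

\begin{exm}
Let $n=8$ and $S=\{1,3,4,6\}$. The nonzero entries of $\Gamma(S)$ are at $(1,5)$, $(3,7)$ and $(4,8)$, and the only nonzero entry of $\Gamma(S^c)$ is at $(2,6)$. Thus $\mu_S$ sends $1,3,4,6$ to $5,7,8,2$.
\end{exm}

\begin{rem}
The block size in Theorem \ref{thm:match} is optimal up to a factor $O(\log n)$. Indeed, if $|S\cap S'|=k-1$, then $P_S-P_{S'}$ maps into the $D$-dimensional space of codewords vanishing on $S\cap S'$. Hence $\Gamma(S)-\Gamma(S')$ has rank at most $D$. For $S=\{1,\dots,k-1,k+1\}$ and $S'=\{2,\dots,k+1\}$ this rank is $k-1$.
\end{rem}

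\section{Butson matrices of small rank}\label{sec:butson}
Let $p$ be a prime and put $\omega=e^{2\pi \mathrm{i}/p}$. A \emph{Butson matrix over $\F_p$} is a square matrix $B$ over $\F_p$ such that the complex matrix $(\omega^{B_{ij}})$ has orthogonal rows. Its columns are then orthogonal as well. By the rank of a Butson matrix we mean the rank of $B$ over $\F_p$. Thus a Hadamard matrix of binary rank $\rho$ gives a Butson matrix over $\F_2$ of the same order and of rank $\rho$. In this section we transfer it to an odd prime.

Let $p$ be odd and let $\nu$ be a nonsquare in $\F_p$. For $s,t\in\{0,1\}$ and $x,z\in\F_p$ put
\[
B_{st}(x,z)=2\nu^{st}xz+s\,\nu^tz^2+t\,(\nu-1)\nu^{s-1}x^2 ,
\]
and let $G_{st}$ be the $p\times p$ matrix $\bigl(\omega^{B_{st}(x,z)}\bigr)_{x,z}$. The next lemma is the Gauss sum computation behind the matrix of order $2p$ in \cite{Bu}.

\begin{lem}\label{lem:gauss}
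For all $s,s',t\in\{0,1\}$ we have
\[
G_{st}G_{st}^*=pI,\qquad G_{st}G_{s't}^*=(-1)^{(s+s')t}\,G_{s0}G_{s'0}^* .
\]
\end{lem}
\begin{proof}
For $x\ne x'$, the difference $B_{st}(x,z)-B_{st}(x',z)$ is a nonconstant affine function of $z$. This proves the first identity, and the second one for $s=s'$. By taking adjoints, it remains to treat $s=1$ and $s'=0$. For both values of $t$, completing the square gives
\[
B_{1t}(x,z)-B_{0t}(x',z)=\nu^t\,(z+x-\nu^{-t}x')^2-(x-x')^2 .
\]
So the $(x,x')$ entry of $G_{1t}G_{0t}^*$ is $\omega^{-(x-x')^2}\sum_z\omega^{\nu^tz^2}$. The values $z^2$ and $\nu z^2$ together cover every element of $\F_p$ exactly twice. Hence the sums for $t=0$ and $t=1$ add up to zero, as required.
\end{proof}

\begin{thm}\label{thm:butson}
Let $p$ be an odd prime. If there is a Hadamard matrix of order $m$ and binary rank $\rho$, then there is a Butson matrix over $\F_p$ of order $mp^{\rho}$ and rank at most $4\rho$.
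\end{thm}
\begin{proof}
Write the Hadamard matrix as $H_{ij}=(-1)^{\sum_{r=1}^\rho s_r(i)t_r(j)}$ with $s_r(i),t_r(j)\in\{0,1\}$. Let $K$ be the block matrix with blocks
\[
K_{ij}=\bigotimes_{r=1}^{\rho}G_{s_r(i)\,t_r(j)},\qquad 1\le i,j\le m.
\]
By Lemma \ref{lem:gauss},
\[
\sum_jK_{ij}K_{i'j}^*=\Bigl(\sum_jH_{ij}H_{i'j}\Bigr)\bigotimes_{r=1}^{\rho}G_{s_r(i)\,0}\,G_{s_r(i')\,0}^* .
\]
This is $0$ for $i\ne i'$ and $mp^\rho I$ for $i=i'$. So $K$ has orthogonal rows.

The entry of $K$ in row $(i,x_1,\dots,x_\rho)$ and column $(j,z_1,\dots,z_\rho)$ has exponent $\sum_rB_{s_r(i)\,t_r(j)}(x_r,z_r)$. Regarded as matrices with rows $(s,x)$ and columns $(t,z)$, the three terms of $B_{st}(x,z)$ have ranks at most $2$, $1$ and $1$. Hence the matrix of exponents has rank at most $4\rho$.
\end{proof}

\begin{exm}\label{exm:2p}
The Hadamard matrix $\bigl((-1)^{st}\bigr)_{s,t\in\{0,1\}}$ has binary rank $1$. It gives the Butson matrix $\bigl(B_{st}(x,z)\bigr)$, of order $2p$ and rank at most $4$.
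\end{exm}

\section{AME states}\label{sec:ame}
We begin with three standard facts (see \cite{HC,Review}).

\begin{lem}\label{lem:basic}
Let $n=2k$.
\begin{itemize}
\item[{\rm (i)}] An $\AME(n,d)$ state exists for every prime power $d\ge n$.
\item[{\rm (ii)}] If $\AME(n,d_1)$ and $\AME(n,d_2)$ states exist, then so does an $\AME(n,d_1d_2)$ state.
\item[{\rm (iii)}] If an $\AME(n,d)$ state exists, then so does an $\AME(n-1,d)$ state.
\end{itemize}
\end{lem}
\begin{proof}
For (i), take the uniform superposition of the words of an $[n,k]$ Reed--Solomon code. For (ii), take the tensor product. For (iii), project the last party onto a basis vector. Any $k-1$ of the other parties remain maximally mixed, because together with the last party they were maximally mixed.
\end{proof}

We now combine the code of Section \ref{sec:codes} with a Butson matrix.

\begin{thm}\label{thm:state}
Let $n=2k$ and let $q=p^h\ge2n$. If there is a Butson matrix over $\F_p$ of order $N$ and rank at most $h$, then there is an $\AME(n,Nq^D)$ state with $D=2n\lceil\log_2n\rceil$.
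\end{thm}
\begin{proof}
Let $\Tr$ be the trace from $\F_q$ to $\F_p$ and put $e(x)=\omega^{\Tr(x)}$. Index the rows and columns of the Butson matrix $B$ by a set $Y$ of size $N$. Since $B$ has rank at most $h$, a basis of $\F_q$ over $\F_p$ and its trace-dual basis provide maps $f,g:Y\to\F_q$ with $B_{yy'}=\Tr(f(y)g(y'))$. The orthogonality of rows and columns says that
\begin{equation}\label{eq:orth}
\sum_{z\in Y}e\bigl((f(y)-f(y'))\,g(z)\bigr)=\sum_{z\in Y}e\bigl(f(z)\,(g(y)-g(y'))\bigr)=0\qquad\text{for }y\ne y'.
\end{equation}
By Theorem \ref{thm:match} we can write $\Gamma(S)=A+\varphi P_Su$, where $C\subseteq V=(\F_q^D)^n$ is an MDS array code, $u:\F_q^R\to V$ and $\varphi:C\to\F_q^L$. For $y\in Y^n$ put
\[
\bff(y)=(f(y_i))_{i\in L},\qquad \bfg(y)=(g(y_j))_{j\in R}.
\]
Each party has an orthonormal basis indexed by $Y\times\F_q^D$. For $y\in Y^n$ and $x\in V$, let $|y,x\rangle$ be the product vector in which party $i$ holds $(y_i,x_i)$. Define
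\begin{equation}\label{eq:state}
|\Psi\rangle=\sum_{y\in Y^n}\ \sum_{c\in C}e\Bigl(\bff(y)^{\mathsf T}\bigl(A\bfg(y)+\varphi c\bigr)\Bigr)\ \bigl|\,y,\ c-u\bfg(y)\bigr\rangle .
\end{equation}
We claim that $|\Psi\rangle$, once normalized, is an AME state.

Consider a term of (\ref{eq:state}), and put $x=c-u\bfg(y)$ and $w=A\bfg(y)+\varphi c$. For every $S\in\cS$ we have $c=P_Sc=P_Sx+P_Su\bfg(y)$, and therefore
\begin{equation}\label{eq:key}
w=\varphi P_Sx+\Gamma(S)\,\bfg(y).
\end{equation}

Now fix $S\in\cS$, and write $T=S^c$ and $\mu=\mu_S$. We compute the entry of the reduced density matrix on $S$ in row $(y_S,x_S)$ and column $(y'_S,x'_S)$. For $y_T\in Y^T$, let $y=(y_S,y_T)$ and $y'=(y'_S,y_T)$. There is exactly one $x\in C-u\bfg(y)$ extending $x_S$, and exactly one $x'\in C-u\bfg(y')$ extending $x_S'$. Let $w$ and $w'$ be the corresponding vectors. The entry is
\begin{equation}\label{eq:entry}
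\sum_{y_T:\ x_T=x'_T}e\bigl(\bff(y)^{\mathsf T}w-\bff(y')^{\mathsf T}w'\bigr).
\end{equation}

Put $\delta\bff=\bff(y)-\bff(y')$ and $\delta\bfg=\bfg(y)-\bfg(y')$. These vectors do not depend on $y_T$. The vector $x-x'$ is the unique element of $C-u\,\delta\bfg$ extending $x_S-x_S'$, so it does not depend on $y_T$ either. Hence the condition $x_T=x_T'$ holds for all $y_T$ or for none. In the second case the entry is zero; this case does not occur on the diagonal.

Assume that $x_T=x'_T$ for all $y_T$. Then $P_Tx=P_Tx'$, and (\ref{eq:key}) for the set $T$ gives $w-w'=\Gamma(T)\,\delta\bfg$. Using also (\ref{eq:key}) for the set $S$, we get
\begin{align*}
\bff(y)^{\mathsf T}w-\bff(y')^{\mathsf T}w'
&=\delta\bff^{\mathsf T}w+\bff(y')^{\mathsf T}(w-w')\\
&=\delta\bff^{\mathsf T}\varphi P_Sx+\delta\bff^{\mathsf T}\,\Gamma(S)\,\bfg(y)+\bff(y')^{\mathsf T}\,\Gamma(T)\,\delta\bfg .
\end{align*}
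The first term on the right does not depend on $y_T$, because $P_Sx$ is determined by $x_S$. By the definition of $\mu$, the other two terms add up to
\[
\sum_{i\in S\cap L}\bigl(f(y_i)-f(y'_i)\bigr)\,g(y_{\mu(i)})+\sum_{j\in S\cap R}f(y_{\mu(j)})\,\bigl(g(y_j)-g(y'_j)\bigr).
\]
As $\mu$ is a bijection from $S$ to $T$, each coordinate of $y_T$ occurs in exactly one summand. So, up to a phase, (\ref{eq:entry}) is a product of $k$ sums of the form (\ref{eq:orth}), and it vanishes unless $y_S=y'_S$.

If $y_S=y'_S$, then $\delta\bfg=0$, and $x-x'$ is a codeword that vanishes on $T$. Thus $x=x'$, and the entry is on the diagonal. Every diagonal entry equals $N^k$ by (\ref{eq:entry}). Hence the reduced density matrix on $S$ is $N^kI$, which proves the claim.
\end{proof}

Together with Theorem \ref{thm:butson}, this gives the following family.

\begin{thm}\label{thm:had}
Let $n\ge2$ be even, let $p$ be a prime, and let $m$ be the order of a Hadamard matrix of binary rank $\rho$. Put $h=\max\{4\rho,\lceil\log_p2n\rceil\}$. Then an $\AME(n,mp^a)$ state exists for every $a\ge2h(n\lceil\log_2n\rceil+1)$.
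\end{thm}
\begin{proof}
There is a Butson matrix over $\F_p$ of rank at most $h$ and of order $mp^{r}$ with $r\le\rho$. For $p=2$ it is given by the Hadamard matrix itself, and for odd $p$ by Theorem \ref{thm:butson}. By Theorem \ref{thm:state} there is an $\AME(n,mp^{a_0})$ state with $a_0=r+2hn\lceil\log_2n\rceil$. Since $a-a_0\ge2h-\rho\ge h$, we have $p^{a-a_0}\ge n$. The result follows from parts (i) and (ii) of Lemma \ref{lem:basic}.
\end{proof}

Seberry Wallis \cite{Se} proved that for every odd positive integer $v$ there is a Hadamard matrix of order $2^bv$ for some $b$. This allows us to treat all large dimensions composed of $2$ and one odd prime.

\begin{cor}\label{cor:all}
For every odd prime $p$ there is a constant $C_p$ such that, for even $n\ge2$, an $\AME(n,d)$ state exists for every $d=2^bp^a\ge2^{C_p\,n\log_2^2n}$.
\end{cor}
\begin{proof}
If $2^b\ge n$ and $p^a\ge n$, use Lemma \ref{lem:basic}.

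Suppose that $2^b<n$. Binary rank is subadditive under Kronecker products, so there is a Hadamard matrix of order $2^b$ and binary rank at most $b<\log_2n$. We apply Theorem \ref{thm:had} with the prime $p$. Here $h=O(\log n)$, and the condition on $a$ holds for large $C_p$ because $p^a>d/n$.

Suppose finally that $p^a<n$. Fix a Hadamard matrix of order $2^{b_0}p$ and let $\rho_0$ be its binary rank. Its $a$th Kronecker power has order $m=2^{ab_0}p^a$ and binary rank at most $\rho_0\log_2n$. We apply Theorem \ref{thm:had} with the prime $2$ to $d=m2^{b-ab_0}$. Here $h$ and $ab_0$ are $O_p(\log n)$, and the condition on the exponent holds for large $C_p$ because $2^b>d/n$.
\end{proof}

We also obtain quantum MDS codes of all lengths and distances in these dimensions.

\begin{cor}\label{cor:mds}
There is an absolute constant $C$ with the following property. If $p$ is an odd prime, $2\le\delta\le n'/2+1$ and $a\ge Cn'\log^2n'$, then there is a pure quantum MDS code $((n',d^{\,n'-2\delta+2},\delta))_d$ with $d=2p^a$.
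\end{cor}
\begin{proof}
We use the usual reduction (see \cite{HG,Rains}). Put $r=n'-2\delta+2$ and $n=n'+r$. Then $n$ is even and $n\le 2n'$, so Theorem \ref{thm:had} gives an $\AME(n,d)$ state. Regard it as a map from $r$ of its parties to the other $n'$. Since $r+\delta-1=n/2$, these $r$ parties together with any $\delta-1$ others are maximally mixed. Hence the map is proportional to an isometry, and its image is a pure code of dimension $d^r$ and distance $\delta$.
\end{proof}

\begin{exm}
\begin{itemize}
\item[(i)] Take $n=8$, $q=3^4$ and the Butson matrix of order $6$ in Example \ref{exm:2p}. Then $D=48$, and Theorem \ref{thm:state} gives an $\AME(8,2\cdot3^{193})$ state.
\item[(ii)] For $n=100$, $m=2$ and $p=3$ we have $h=5$. Theorem \ref{thm:had} gives an $\AME(100,2\cdot3^a)$ state for every $a\ge7010$. The number of sets $S$ in this case is about $10^{29}$.
\item[(iii)] There is a Hadamard matrix of order $12$. Hence $\AME(n,3\cdot2^a)$ and $\AME(n,12\cdot5^a)$ states exist for all $a\ge Cn\log^2n$, with $C$ an absolute constant.
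\end{itemize}
\end{exm}

\end{document}
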